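\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\def\UDG{{U\!DG}}

\begin{document}

\title{Symmetric Connectivity by Rotating a Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two directional antennas in the plane can communicate if each lies in the wedge of the other. Aschner, Katz and Morgenstern proved that any four antennas of angle $\pi/2$ can be oriented so that they are connected and cover the plane, and that two quadruplets oriented by their construction are connected to each other whenever a line separates them. The second statement is the key to their applications, and its proof is a case analysis. We give a short proof with no such analysis. Rotate two opposite beams, one in each quadruplet. The signed distance between the beams starts positive, ends negative, and can only jump upwards, so at some moment it is zero. The argument applies to every orientation that covers the plane, however it was obtained.

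We also give a short proof of the four-point theorem, and of the authors' theorem on replacing omni-directional antennas with directional ones. In the latter, the range drops from $14\sqrt2$ to $19$ and the hop ratio from $8$ to $7$.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane, each holding a directional antenna. The antenna at $p$ covers a closed wedge $W_p$ of angle $\alpha$ with apex $p$, which we are free to rotate about $p$. Once the orientations are fixed, the {\em symmetric communication graph} (SCG) of $P$ joins $p$ and $q$ when they cover each other, that is, when $q \in W_p$ and $p \in W_q$. If the antennas have a bounded range $r$, only the edges of length at most $r$ are kept. The range is unbounded unless stated otherwise.

Aschner, Katz and Morgenstern~\cite{AKM} posed and solved the following problem.

\begin{problem}\label{prob:angle}
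Find the least $\alpha$ such that, for some $n$, every set of $n$ antennas of angle $\alpha$ has an orientation whose SCG is connected and whose wedges cover the plane.
\end{problem}

The answer is $\alpha=\pi/2$, with $n=4$. To assemble a large network from such quadruplets, one needs edges between different quadruplets. These do not always exist, but the {\em separation theorem} of~\cite{AKM} guarantees one when the two quadruplets lie on opposite sides of a line. Our main purpose is to give a simple proof of this theorem.

\paragraph{Related work.}
Carmi et al.~\cite{CKLR} showed that connectivity alone can be achieved for $\alpha \ge \pi/3$, and Ackerman et al.~\cite{AGP} gave a simpler proof. In the asymmetric model, where $q \in W_p$ yields a directed edge, Damian and Flatland~\cite{DF} proved a four-point theorem for $\alpha=\pi/2$, and Bose et al.~\cite{BCDFKM} obtained constant range and hop ratio for every positive angle. In the symmetric model, ranges smaller than ours are known when only connectivity is required; see~\cite{Dobrev,TAH}. The angle $\pi/2$ was taken up again in the study of bounded-angle spanning trees, by Aschner and Katz~\cite{AK} and by Biniaz et al.~\cite{BDM}.

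The only earlier proof of the separation theorem that we know is the original one~\cite[Theorem~3.1]{AKM}. It first asks whether two or three wedges of a quadruplet are needed to cover the opposite half plane. In the harder case it cuts each half plane into three regions, introduces rotated copies of these regions, and goes through the possible locations of six antennas.

\paragraph{Our results.}
In Section~\ref{sec:cover} we solve Problem~\ref{prob:angle}. The construction there is not new. It is the longest-edge construction that is used in~\cite[Section~4.1]{AKM} to save a hop, and we note that it can replace the case distinction in the proof of~\cite[Theorem~2.1]{AKM}.
Section~\ref{sec:separated} contains our main contribution, a proof of the separation theorem by a single sweep. Rotating a line until a quantity changes sign is a classical device, familiar from the planar ham-sandwich theorem. Here the quantity is discontinuous, and the point is that all its jumps go the same way. The jumps reflect the overlap of consecutive wedges, which is observed in~\cite{AKM} for the ``couples'' of that construction. We derive the overlap from coverage alone, so the theorem holds for all covering orientations, those of~\cite{AKM} included.
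In Section~\ref{sec:replace} we reprove the theorem of~\cite{AKM} on replacing omni-directional antennas, with slightly better constants, by substituting a standard packing and Voronoi argument for the grid.
No proof below relies on a cited result. We do not revisit the power assignment algorithm of~\cite[Section~5]{AKM}, which uses the four-point and separation theorems as black boxes.

\section{Covering the plane with connected antennas}\label{sec:cover}

\paragraph{Notation.}
We write $p=(x_p,y_p)$ and $u_\theta=(\cos\theta,\sin\theta)$. The {\em arc} of $W_p$ is the set of directions $\theta$ for which the ray $\{p+tu_\theta : t \ge 0\}$ lies in $W_p$. It is a closed arc of length $\alpha$ on the circle of directions.

\begin{observation}\label{obs:line}
If finitely many wedges cover the plane, then every line of direction $\theta$ meets a wedge whose arc contains $\theta$.
\end{observation}

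\begin{proof}
Let $z$ be a point of the line. Some wedge $W_p$ contains $z+tu_\theta$ for arbitrarily large $t$. For these $t$, the closed cone $W_p-p$ contains $(z-p)/t+u_\theta$, so it contains the limit $u_\theta$.
\end{proof}

\subsection{The angle $\pi/2$ suffices}

\begin{theorem}\label{thm:four}
Any set $P$ of at least four antennas of angle $\pi/2$ can be oriented so that four of the wedges cover the plane, and the SCG is connected and has diameter at most $3$.
\end{theorem}

\begin{proof}
Call two points of $P$ a {\em supporting pair} if $P$ lies in a closed half plane bounded by the line through them. Let $a,b$ be a supporting pair at maximum distance, and choose coordinates with $a=(0,0)$, $b=(w,0)$, $w>0$, and $P \subseteq \{y \ge 0\}$. Let $d$ and $c$ be distinct points that are, respectively, leftmost and rightmost in $P \setminus \{a,b\}$.

We have $x_d \le w$. Otherwise all of $P \setminus \{a,b\}$ lies to the right of $b$, and the point $e$ of this set that maximizes the slope of $ae$ forms with $a$ a supporting pair at distance greater than $w$. Symmetrically, $x_c \ge 0$. Now set
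\begin{align*}
W_a&=\{x \ge 0,\ y \ge 0\}, & W_b&=\{x \le w,\ y \ge 0\},\\
W_c&=\{x \le x_c,\ y \le y_c\}, & W_d&=\{x \ge x_d,\ y \le y_d\}.
\end{align*}
The first two wedges cover $\{y \ge 0\}$, and the last two cover $\{y \le 0\}$, since $x_d \le x_c$. The pairs $(a,b)$, $(a,c)$ and $(b,d)$ are edges. Any further point is covered by $a$ or by $b$, and we aim its antenna at one that covers it. Every point is then adjacent to an endpoint of the edge $(a,b)$.
\end{proof}

\subsection{Smaller angles do not suffice}

We use the example of~\cite{BCDFKM,AKM}. Let $\alpha<\pi/2$, place the $n$ antennas on a vertical line, and suppose that they cover the plane, so that $n \ge 2$. By Observation~\ref{obs:line}, one of the arcs contains the direction $0$. This arc contains neither $\pi/2$ nor $-\pi/2$, so its antenna is isolated. Together with Theorem~\ref{thm:four}, this settles Problem~\ref{prob:angle}.

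\section{Separated quadruplets see each other}\label{sec:separated}

A {\em covering quadruplet} is a set $Q$ of four oriented antennas of angle $\pi/2$ whose wedges cover the plane. By Observation~\ref{obs:line}, the four arcs cover the circle. Their total length is $2\pi$, so they overlap only at endpoints. Hence each direction $\theta$ belongs to exactly one arc, if we assign a common endpoint to the arc that begins there (in counterclockwise order). Let $Q(\theta)$ denote the point of $Q$ that owns this arc.

Think of $Q$ as a lighthouse, whose {\em beam} at time $\theta$ is the ray from $Q(\theta)$ in direction $\theta$. The beam lies in the wedge of $Q(\theta)$, and the signed distance of its line from the origin is
\[
h_Q(\theta)=\det\bigl(u_\theta,\,Q(\theta)\bigr).
\]
The function $h_Q$ is continuous from the right and has a left limit $h_Q(\theta^-)$ everywhere. It can jump only when the beam passes from one antenna to the next.

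\begin{lemma}\label{lem:jump}
The function $h_Q$ never jumps upwards, that is, $h_Q(\theta) \le h_Q(\theta^-)$ for every $\theta$.
\end{lemma}

\begin{proof}
Suppose that the arc of $W_p$ ends at $\theta$ and the arc of $W_q$ begins there, and rotate the plane so that $\theta=0$. Then $h_Q(0^-)=y_p$ and $h_Q(0)=y_q$, while $W_p \subseteq \{y \le y_p\}$ and $W_q \subseteq \{y \ge y_q\}$. If $y_q>y_p$, some horizontal line misses both wedges. As no other arc contains $0$, this contradicts Observation~\ref{obs:line}.
\end{proof}

\begin{theorem}\label{thm:sep}
Let $A$ and $B$ be disjoint covering quadruplets that lie in opposite closed half planes of a line $l$. Then some $a \in A$ and $b \in B$ cover each other. In particular, if the SCGs of $A$ and of $B$ are connected, then so is the SCG of $A \cup B$.
\end{theorem}

\begin{proof}
Let $l$ be vertical, with $A$ on its left, and assume for now that no point lies on $l$. We follow the beam of $A$ in direction $\theta$ and the beam of $B$ in the opposite direction. The vector $v(\theta)=B(\theta+\pi)-A(\theta)$ between their sources always has a positive $x$-coordinate. The signed distance between the two beams is
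\[
f(\theta)=\det\bigl(u_\theta,\,v(\theta)\bigr)=-h_A(\theta)-h_B(\theta+\pi).
\]
Since $v$ points to the right, $f(-\pi/2)>0>f(\pi/2)$. By Lemma~\ref{lem:jump}, $f$ never jumps downwards, so it has a zero in between. Indeed, let $\theta$ be the first value in $[-\pi/2,\pi/2]$ with $f(\theta) \le 0$, which exists by right continuity. Then $\theta>-\pi/2$ and $f(\theta) \ge f(\theta^-) \ge 0$.

At this zero, $v(\theta)$ is parallel to $u_\theta$. Both point to the right, so $v(\theta)$ is a positive multiple of $u_\theta$. Thus each of $a=A(\theta)$ and $b=B(\theta+\pi)$ lies on the beam of the other, and they cover each other.

If some points lie on $l$, shift $B$ and its wedges to the right by $\varepsilon>0$ and apply the above. One of the sixteen pairs works for arbitrarily small $\varepsilon$, and, since wedges are closed, it also works for $\varepsilon=0$.
\end{proof}

\paragraph{Remark.}
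Neither the number four nor the right angle is essential. The same proof applies when each of $A$ and $B$ is a finite set of antennas that covers the plane, with angles in $(0,\pi]$ that add up to $2\pi$. Some hypothesis such as separation is needed, as an example in~\cite[Section~3]{AKM} shows.

\section{From omni-directional to directional antennas}\label{sec:replace}

The {\em unit disk graph} $\UDG(P)$ joins the pairs of points of $P$ at distance at most $1$. A graph on $P$ is a {\em $t$-hop spanner} of $\UDG(P)$ if the endpoints of each edge of $\UDG(P)$ are joined in it by a path of at most $t$ edges. The next theorem is proved in~\cite[Section~4]{AKM} with range $14\sqrt2 \approx 19.8$ and $t=8$. As there, we split $P$ into small separated clusters and orient each cluster on its own.

\begin{theorem}\label{thm:replace}
If $\UDG(P)$ is connected, then antennas of angle $\pi/2$ and range $19$ at the points of $P$ can be oriented so that the SCG is a $7$-hop spanner of $\UDG(P)$, and hence connected.
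\end{theorem}

\begin{proof}
If $|P| \le 3$, then all distances are at most $2$ and one antenna can cover all the other points (take the smallest angle of the triangle). Aim the other antennas at it.

Assume that $|P| \ge 4$. Every $p \in P$ belongs to a four-vertex subtree of $\UDG(P)$. This subtree lies in a closed disk $D_p$ of radius $3/2$, centered at the center of the subtree if it is a star, and at the midpoint of its middle edge if it is a path. Choose a maximal family of pairwise disjoint disks among the $D_p$. Form one {\em cluster} per chosen disk, by assigning each point of $P$ to a nearest center of a chosen disk. The clusters have three properties.
\begin{itemize}
\item[(i)] Each has at least four points, since it includes all points of $P$ in its disk.
\item[(ii)] Each has Euclidean diameter at most $9$. Indeed, $D_p$ meets a chosen disk, so $p$ is within $3/2+3=9/2$ of a chosen center, and hence of its own.
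\item[(iii)] Any two lie in opposite closed half planes of the bisector of their centers.
\end{itemize}

Orient each cluster by Theorem~\ref{thm:four}, which (i) allows. By (ii), no edge inside a cluster exceeds the range, so two points of the same cluster are at most $3$ hops apart. Now let $(p,q)$ be an edge of $\UDG(P)$ between different clusters. By (iii) and Theorem~\ref{thm:sep}, applied to the covering quadruplets of these clusters, a point $a$ in the cluster of $p$ and a point $b$ in the cluster of $q$ cover each other. Since $|ab| \le |ap|+|pq|+|qb| \le 19$, the pair $(a,b)$ is an edge. This gives a path from $p$ to $q$ with at most $3+1+3=7$ edges.
\end{proof}

\end{document}
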